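\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of Yokoyama's connection formulas\\
for extended Okubo systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yokoyama expressed the connection coefficients of an extended Okubo system of
rank $2n$ in terms of an underlying system of rank $n$. We give a short proof
of all his formulas, including the reducible cases. The main point is that a
Volterra operator with a holomorphic kernel carries the singular solutions of
the underlying system to those of the extension. Beyond Frobenius theory and
elementary analysis, we use only the beta integral and Gauss's summation
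formula.
\end{abstract}

\section{Introduction}

Yokoyama's extension is one of the two operations in his construction of rigid
systems of Okubo normal form \cite{Y06}. In \cite{Y} he determined its effect
on connection coefficients. The result consists of Theorems 7.4--7.6 of
\cite{Y} and their versions for two reducible cases, Theorems 7.10--7.12 and
7.16--7.18.

\paragraph{Previous work.}
Yokoyama starts from Haraoka's Euler integral \cite{H}. He studies seven
families of finite-part integrals, following their branches through
deformations of contours. The integrals involve the underlying system with its
matrix shifted by a scalar. To remove the shift he uses results of Sch\"afke,
proved by a Laplace transform to a system with an irregular singularity
\cite[\S4.3]{Y}. An elimination and a trigonometric identity finish the proof.

I know of no other complete proof of these formulas. The closest alternative is
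middle convolution. Oshima \cite{O1} factored the extension into two middle
convolutions, an addition and a M\"obius transformation. He also computed the
effect of a middle convolution on connection coefficients of scalar equations
\cite[Lemma 14.2]{O2}. Konnai \cite[Theorem 4.4]{K} obtained such formulas for
a related operation on Okubo systems. Along that route one must carry
normalized solutions through an intermediate system and through two integral
transforms whose kernels branch on the diagonal.

\paragraph{What is new.}
The formulas are Yokoyama's; the contribution is the proof. We pass from the
\emph{unshifted} underlying system to the extension in one step, using the
kernel
\[
 z^{\rho_1+\rho_2+1}\,{}_2F_1(-\rho_1,-\rho_2;1;1-x/z),
\]
which is holomorphic on the diagonal $x=z$ (Lemma~\ref{lem:R}). The formula
connecting two of the old singular points then follows by splitting an
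integral, and no gamma factors arise that later have to cancel. The formula for
the new singular point is one residue of a Mellin transform. The two formulas
for infinity follow from one application of dominated convergence
(Lemma~\ref{lem:E}). All integrals converge absolutely, and Sch\"afke's results
are not needed. As a by-product we connect all pairs of old singular points,
adjacent or not, and drop some hypotheses.

The tools have classical sources. Up to elementary factors the kernel is a
limiting form of the Riemann function of the Euler--Darboux equation \cite{D},
and operators with such kernels were studied by Love \cite{L}. The integral in
Lemma~\ref{lem:E} is Haraoka's in another coordinate, and passing to the limit
in it follows the idea of Oshima's lemma. No result of these works, or of
\cite{Y}, is used in the proof.

\section{The theorem}

We translate the variables so that the points $t_{p+1}$ and $\eta_0$ of
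\cite{Y} are both $0$. Scalars stand for scalar matrices, and functions of
diagonal matrices are taken entry by entry along the diagonal.

\paragraph{The systems.}
Let $T=\operatorname{diag}(t_1I_{n_1},\dots,t_pI_{n_p})$ be of size $n$, where
the $t_i\ne0$ have arguments $\alpha_i$ with
\[
 \alpha_0<\alpha_1<\dots<\alpha_p<\alpha_{p+1}=\alpha_0+2\pi .
\]
Let $A$ be an $n\times n$ matrix whose diagonal blocks $\Lambda_i=A_{ii}$ are
diagonal, and suppose that $M=P^{-1}AP$ is diagonal. The letter $\lambda$
denotes any eigenvalue of any $\Lambda_i$, and $\mu$ any eigenvalue of $M$. Put
$\sigma=\rho_1+\rho_2$, and $j'=3-j$ for $j=1,2$. The \emph{extended system} is
\begin{equation}\label{ext}
 \begin{pmatrix}x-T&0\\0&x\end{pmatrix}\frac{dU}{dx}
 =\begin{pmatrix}A&P\\-(M-\rho_1)(M-\rho_2)P^{-1}&\sigma-M\end{pmatrix}U,
\end{equation}
and the \emph{underlying system} with shift
$\rho\in\{0,-\rho_1-1,-\rho_2-1\}$ is
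\begin{equation}\label{und}
 (\zeta-T^{-1})\frac{dw}{d\zeta}=(A+\rho)w .
\end{equation}
We assume throughout:
\begin{itemize}
\item[(H)] None of $\rho_j$, $\rho_1-\rho_2$, $\lambda$, $\lambda-\rho_j$,
$\mu$ is an integer. For each of the matrices $\Lambda_1,\dots,\Lambda_p,M$, no
two eigenvalues differ by a nonzero integer.
\end{itemize}

\paragraph{Local solutions.}
Let $E_i$ be the $i$th block column of $I_n$. Frobenius theory
\cite[Chapter 4]{CL} gives unique matrix solutions of \eqref{ext} and
\eqref{und} of the following forms, where each $O(\cdot)$ is a convergent power
series:
\begin{gather*}
 U_i=\left(\binom{E_i}{0}+O(x-t_i)\right)(x-t_i)^{\Lambda_i}
 \quad(1\le i\le p),\\
 U_0=\left(\binom{0}{I_n}+O(x)\right)x^{\sigma-M},\qquad
 U_{\infty,j}=\left(\binom{P}{\rho_j-M}+O(1/x)\right)x^{\rho_j},\\
 W_i(\rho;\zeta)=\bigl(E_i+O(\zeta-t_i^{-1})\bigr)
 (\zeta-t_i^{-1})^{\Lambda_i+\rho},\qquad
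 W_\infty(\rho;\zeta)=\bigl(P+O(1/\zeta)\bigr)\zeta^{M+\rho}.
\end{gather*}
A column of $U_0$ with exponent $\sigma-\mu$ is defined when
$\sigma-\mu\notin\Z_{<0}$. The matrices $(U_{\infty,1},U_{\infty,2})$ and
$W_\infty$ are fundamental. Near $t_i$, every solution of \eqref{ext} is
$U_iC+\hol_{t_i}$ with a unique constant $C$, where $\hol_a$ denotes a function
holomorphic at $a$. The same holds for $W_i$ at $t_i^{-1}$, and for $U_0$ at
$0$ if no $\sigma-\mu$ is an integer.

\paragraph{Branches.}
Put
\[
 \Omega=\{x\ne0:\alpha_0<\arg x<\alpha_{p+1}\},\quad
 D=\Omega\setminus\bigcup_{i=1}^p(0,t_i],\quad
 S_i=\{x\ne0:\alpha_i<\arg x<\alpha_{i+1}\}.
\]
These domains are simply connected. Let $\zeta=1/x$ with $\arg\zeta=-\arg x$.
For $x\in D$ near $t_i$, take $|\arg(x-t_i)-\alpha_i|<\pi$ and determine
$\arg(\zeta-t_i^{-1})$ by
\begin{equation}\label{branch}
 \zeta-t_i^{-1}=e^{-\pi\ii}\,\frac{x-t_i}{x\,t_i}.
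\end{equation}
As functions of $x$, the solutions $U_i$, $U_{\infty,j}$ and $W_i$ extend to
$D$. In each sector $S\in\{S_0,\dots,S_p\}$ we continue $U_0$ and $W_\infty$
from small $|x|$. These are the branches used in \cite{Y}, whose sectors
$\mathcal S_i^+$ and $\mathcal S_i^-$ lie in $S_i$ and $S_{i-1}$ respectively.

\paragraph{Data of the underlying system.}
For $\rho=0$, define matrices $c_{\nu i}$ $(\nu\neq i)$ and $c_{\infty i}$ by
\[
 W_i=W_\nu c_{\nu i}+\hol_{t_\nu}\quad(x\in D),\qquad
 W_i=W_\infty c_{\infty i}\quad(x\in S_i).
\]
The point $\zeta=0$ is an ordinary point of \eqref{und}. Put
\[
 \gamma_i(\rho)=-P^{-1}T^{-1}W_i(\rho;0),\qquad
 \gamma_\infty^S(\rho)=-P^{-1}T^{-1}W_\infty(\rho;0),\qquad
 \Delta_i=e^{\pi\ii\Lambda_i}\,t_i^{2\Lambda_i-\sigma},
\]
where the values at $\zeta=0$ are the limits as $x\to\infty$ in $D$ and in $S$
respectively.

\begin{theorem}[Yokoyama]
Assume \textup{(H)}, and let $1\le i\le p$.
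\begin{itemize}
\item[\textup{(A)}] In $D$,
\[
 U_i=\sum_{j=1}^2 e^{-\pi\ii\rho_{j'}}
 \frac{\Gamma(\rho_j-\rho_{j'})}{\Gamma(\rho_j+1)}\;
 U_{\infty,j}\,\gamma_i(-\rho_{j'}-1)\,
 \frac{\Gamma(\Lambda_i+1)}{\Gamma(\Lambda_i-\rho_{j'})}\,\Delta_i .
\]
\item[\textup{(B)}] In each sector $S$, for every column with
$\sigma-\mu\notin\Z_{<0}$,
\[
 U_0=\sum_{j=1}^2
 \frac{\Gamma(\rho_j-\rho_{j'})}{\Gamma(\rho_j+1)}\;
 U_{\infty,j}\,\gamma_\infty^S(-\rho_{j'}-1)\,
 \frac{\Gamma(\sigma+1-M)}{\Gamma(\rho_j+1-M)} .
\]
\item[\textup{(C)}] In $D$, for $1\le\nu\le p$ with $\nu\ne i$,
\[
 U_i=U_\nu\,\Delta_\nu^{-1}c_{\nu i}\,\Delta_i+\hol_{t_\nu}.
\]
\item[\textup{(D)}] If no $\sigma-\mu$ is an integer, then in $S_i$
\[
 U_i=U_0\,\frac{\Gamma(M+1)\Gamma(M-\sigma)}{\Gamma(M-\rho_1)\Gamma(M-\rho_2)}
 \,c_{\infty i}\,\Delta_i+\hol_0 .
\]
In $S_{i-1}$ the same holds with $\Delta_ie^{-2\pi\ii\Lambda_i}$ in place of
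$\Delta_i$.
\item[\textup{(E)}] Let $Z=\{h:M_{hh}\in\{\rho_1,\rho_2\}\}$. Form the
\emph{reduced system} by deleting from \eqref{ext} the rows and columns $n+h$,
$h\in Z$. Delete these rows from $U_i$, $U_0$ and $U_{\infty,j}$. Discard also
the columns $h\in Z$ of $U_0$, and the columns $h$ of $U_{\infty,j}$ with
$M_{hh}=\rho_{j'}$. The remaining columns solve the reduced system and satisfy
\textup{(A)--(D)} with the discarded terms omitted.
\end{itemize}
\end{theorem}

Read entry by entry, (A) and (B) are Theorem 7.4 of \cite{Y}, (C) with
$\nu=i\pm1$ is Theorem 7.5, and (D) is Theorem 7.6. Part (E) gives Theorems
7.10--7.12 when one $\rho_j$ is an eigenvalue of $A$, and Theorems 7.16--7.18
when both are. The remaining columns have precisely the leading coefficients
prescribed in \cite[\S\S3.3--3.4]{Y}.

All of (H) is assumed in \cite{Y}. The conditions on $\sigma-\mu$ in (B) and
(D) are tacit there: they say exactly that the factors $\Gamma(\sigma+1-\mu)$
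and $\Gamma(\mu-\sigma)$ in the formulas are finite. For $\mu=\rho_j$ they
follow from (H). We do not need the conditions of \cite{Y} on $\lambda-\mu$ and
$\rho_j-\mu$, or the condition that no three singular points are collinear.

\section{Two reductions}

\subsection{Choice of parameters}

Replace $A$ by $A+\kappa$. This adds $\kappa$ to every $\lambda$ and $\mu$ and
leaves $P$ unchanged. For each of (A)--(D), taken column by column, the
admissible triples $(\kappa,\rho_1,\rho_2)$ form the complement of a locally
finite union of complex hyperplanes in $\mathbb C^3$. This set is connected. On
it the Frobenius solutions, their analytic continuations, and hence all the
coefficients in the formula depend holomorphically on the parameters. By the
identity theorem, it suffices to verify each coefficient on a nonempty open
subset.

So in proving (A)--(D) we may assume that
\begin{equation}\label{range}
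 \Re\rho_1>\Re\rho_2>0,\qquad\text{no $\sigma-\mu$ is an integer},
\end{equation}
and that $\Re\kappa$ is as large as we please, positive or negative. We keep
writing $A$ for $A+\kappa$. In (A) and (B) we need only compute the coefficient
of $U_{\infty,1}$. Once it is known for all admissible parameters, the other
follows by interchanging $\rho_1$ and $\rho_2$, which changes none of
\eqref{ext}, $U_i$ and $U_0$.

\subsection{A second-order equation}

Write $U=\binom uv$, $\partial=d/dx$ and $\theta=x\partial$. The first block
row of \eqref{ext} says that $Pv=(x-T)u'-Au$. The second says that
$(\theta+A-\sigma)Pv+(A-\rho_1)(A-\rho_2)u=0$. Eliminating $v$, we find that
\eqref{ext} is equivalent to $\cL u=0$, where
\begin{equation}\label{L}
\begin{aligned}
 \cL&=(\theta-\rho_1)(\theta-\rho_2)-(\theta+A-\sigma)T\partial\\
 &=x(x-T)\partial^2+\bigl((1-\sigma)x+(\sigma-A)T\bigr)\partial+\rho_1\rho_2 .
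\end{aligned}
\end{equation}
Since $v$ is holomorphic wherever $u$ is, it suffices to prove (A)--(D) for the
upper halves
\begin{equation}\label{u}
\begin{gathered}
 u_i=\bigl(E_i+O(x-t_i)\bigr)(x-t_i)^{\Lambda_i},\qquad
 u_{\infty,j}=\bigl(P+O(1/x)\bigr)x^{\rho_j},\\
 u_0=\bigl(T^{-1}P(M-\sigma-1)^{-1}+O(x)\bigr)x^{\sigma+1-M}.
\end{gathered}
\end{equation}
The last leading coefficient comes from the terms in $x^{\sigma-M}$ of
$Pv=(x-T)u'-Au$.

The solutions $u_i$ and $u_0$ of $\cL u=0$ are \emph{determined by the forms}
\eqref{u}. Indeed, a column of such a form is an eigenvector of the local
monodromy. It is therefore a combination of the columns of $u_i$ (or $u_0$)
with the same exponent, and these have linearly independent leading
coefficients.

Finally, the substitution $y(x)=T^{-1}w(1/x)$ turns \eqref{und} into
\begin{equation}\label{y}
 x(x-T)y'=(A+\rho)Ty,\qquad\text{that is,}\qquad
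 x\theta y=(\theta+A+\rho)Ty .
\end{equation}
By \eqref{branch}, the solutions corresponding to $W_i$ and $W_\infty$ are
\begin{equation}\label{yi}
\begin{aligned}
 y_i&=\bigl(e^{-\pi\ii\rho}\,t_i^{-\sigma-2\rho-1}E_i\Delta_i^{-1}
       +O(x-t_i)\bigr)(x-t_i)^{\Lambda_i+\rho},\\
 y_0&=\bigl(T^{-1}P+O(x)\bigr)x^{-M-\rho}.
\end{aligned}
\end{equation}

\section{Connection with infinity: proof of (A) and (B)}

In this section $\rho=-\rho_2-1$. We treat two cases together.
\begin{itemize}
\item For (A), let $a=t_i$, $y=y_i$, $\gamma=\gamma_i(\rho)$ and
$\Re\kappa\gg0$. Let $x$ run over the ray $\{rt_i:r>1\}$.
\item For (B), let $a=0$, $y=y_0$, $\gamma=\gamma_\infty^S(\rho)$ and
$\Re\kappa\ll0$. Let $x$ run over a ray from $0$ in $S$.
\end{itemize}
In both cases $y$ vanishes at $a$ to as high an order as we please, is bounded
on the ray, and tends to $-P\gamma$ at infinity. Put
\[
 f=x^{\rho_1-\rho_2-1}y,\qquad
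 Jf(x)=\frac1{\Gamma(\rho_2+1)}\int_a^x(x-z)^{\rho_2}f(z)\,dz,
 \qquad \arg(x-z)=\arg x .
\]

\begin{lemma}\label{lem:E}
We have $\cL Jf=0$, and the coefficient of $u_{\infty,1}$ in $Jf$ is
$-\dfrac{\Gamma(\rho_1-\rho_2)}{\Gamma(\rho_1+1)}\,\gamma$.
\end{lemma}

\begin{proof}
On functions vanishing at $a$, integration by parts gives
$\partial J=J\partial$ and $\theta J=J(\theta+\rho_2+1)$. As operators,
$\theta+1=\partial x$ and $(\theta+1)\partial=\partial\theta$. Hence
\begin{align*}
 \cL Jf
 &=J\bigl[(\theta+1+\rho_2-\rho_1)(\theta+1)
          -(\theta+1+A-\rho_1)T\partial\bigr]f\\
 &=J\partial\bigl[x(\theta+1+\rho_2-\rho_1)-(\theta+A-\rho_1)T\bigr]f\\
 &=J\partial\bigl(x^{\rho_1-\rho_2-1}
          \,[\,x\theta y-(\theta+A+\rho)Ty\,]\bigr)=0
\end{align*}
by \eqref{y}. Substituting $z=xr$ and using dominated convergence, we get, as
$x\to\infty$,
\[
 x^{-\rho_1}Jf(x)
 =\frac1{\Gamma(\rho_2+1)}\int_{a/x}^1(1-r)^{\rho_2}r^{\rho_1-\rho_2-1}y(xr)\,dr
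 \longrightarrow-\frac{\Gamma(\rho_1-\rho_2)}{\Gamma(\rho_1+1)}\,P\gamma .
\]
This proves the lemma, because $x^{-\rho_1}u_{\infty,1}\to P$ and
$x^{-\rho_1}u_{\infty,2}\to0$.
\end{proof}

The beta integral gives
$J(x-a)^{s-1}=\frac{\Gamma(s)}{\Gamma(s+\rho_2+1)}(x-a)^{s+\rho_2}$. Apply this
term by term to the expansion of $f$ at $a$. By \eqref{yi}, the leading term of
$f$ in the two cases is
\[
 -e^{\pi\ii\rho_2}E_i\Delta_i^{-1}(x-t_i)^{\Lambda_i-\rho_2-1},
 \qquad\text{respectively}\qquad T^{-1}P\,x^{\rho_1-M}.
\]
Comparison with \eqref{u} identifies the solution $Jf$:
\[
 Jf=-e^{\pi\ii\rho_2}\,u_i\,\Delta_i^{-1}
     \frac{\Gamma(\Lambda_i-\rho_2)}{\Gamma(\Lambda_i+1)},
 \qquad\text{respectively}\qquad
 Jf=-u_0\,\frac{\Gamma(\rho_1+1-M)}{\Gamma(\sigma+1-M)} .
\]
Solve for $u_i$ and $u_0$ and apply Lemma~\ref{lem:E}. This gives the
coefficients of $U_{\infty,1}$ stated in (A) and (B). \qed

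\section{Connection between finite points: proof of (C) and (D)}

In this section $\rho=0$, and $\Re\kappa$ is so large that all $\Re\lambda>1$
and all $\Re\mu>\Re\sigma+1$. Put
\[
 R(r)={}_2F_1(-\rho_1,-\rho_2;1;1-r),\qquad k(x,z)=z^{\sigma+1}R(x/z).
\]
With $\theta_r=r\,d/dr$, the hypergeometric equation for $R$ reads
\begin{equation}\label{R}
 (\theta_r-\rho_1)(\theta_r-\rho_2)R=(\theta_r-\sigma)R' .
\end{equation}
In the variable $\tau=\log r$, the only singular point of this equation in the
strip $|\operatorname{Im}\tau|<2\pi$ is $\tau=0$, where $R$ is holomorphic. So
$R(e^\tau)$ is holomorphic in the whole strip. Taking $\tau=\log x-\log z$, we
see that
\[
 \text{$k$ is holomorphic on $\Omega\times\Omega$,}\qquad k(x,x)=x^{\sigma+1}.
\]

\begin{lemma}\label{lem:R}
For $1\le i\le p$ and $x\in D$, with the path of integration in $D$,
\[
 u_i(x)\,\Delta_i^{-1}=\int_{t_i}^x k(x,z)\,y_i'(z)\,dz .
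\]
\end{lemma}

\begin{proof}
Write $y=y_i$, and call the integral $u$. The function $k_x=z^\sigma R'(x/z)$
is homogeneous of degree $\sigma$. By Euler's relation and \eqref{R},
\[
 (\theta-\sigma)k_x=-zk_{xz},\qquad
 (\theta-\rho_1)(\theta-\rho_2)k=z(\theta-\sigma)k_x=-z^2k_{xz}.
\]
Let $\cL$ act in the variable $x$. The first line of \eqref{L}, and then
\eqref{y}, give
\[
 \cL\bigl(k\,y'(z)\bigr)
 =-k_{xz}\,z(z-T)y'(z)-k_x\,ATy'(z)
 =-\frac{\partial}{\partial z}\bigl(k_x\,ATy(z)\bigr).
\]
Since $y(t_i)=0$, the integral of this from $t_i$ to $x$ is $-k_x(x,x)ATy(x)$.
By Leibniz's rule,
\[
 u'=x^{\sigma+1}y'+\int_{t_i}^xk_x\,y'\,dz,\qquad
 u''=(x^{\sigma+1}y')'+k_x(x,x)\,y'+\int_{t_i}^xk_{xx}\,y'\,dz .
\]
Substituting in the second line of \eqref{L} and collecting terms, we obtain
\[
 \cL u=\bigl(x^{\sigma+1}\partial+k_x(x,x)\bigr)\bigl[x(x-T)y'-ATy\bigr]=0 .
\]
Near $t_i$, termwise integration using \eqref{yi} and
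$k(t_i,t_i)=t_i^{\sigma+1}$ gives
$u=(E_i\Delta_i^{-1}+O(x-t_i))(x-t_i)^{\Lambda_i}$. Hence $u=u_i\Delta_i^{-1}$.
\end{proof}

\begin{proof}[Proof of \textup{(C)}]
We have $y_i=y_\nu c_{\nu i}+g$ with $g$ holomorphic at $t_\nu$. As $y_i'$ is
bounded near $t_\nu$, we may split the integral of Lemma~\ref{lem:R} at
$t_\nu$. For $x\in D$ near $t_\nu$, the same lemma for the index $\nu$ gives
\[
 u_i\Delta_i^{-1}
 =u_\nu\Delta_\nu^{-1}c_{\nu i}
 +\int_{t_i}^{t_\nu}k(x,z)\,y_i'(z)\,dz+\int_{t_\nu}^xk(x,z)\,g'(z)\,dz .
\]
Both integrals are holomorphic at $x=t_\nu$, because $k$ is holomorphic on
$\Omega\times\Omega$.
\end{proof}

\begin{proof}[Proof of \textup{(D)}]
We work on the segment $(0,t_i)$, with boundary values from $S_i$. Write
$u=u_i\Delta_i^{-1}=u_0C+\hol_0$; we must find $C$. By Lemma~\ref{lem:R} and
$y_i=y_0c_{\infty i}$,
\[
 u(x)=\int_x^{t_i}R(x/z)\,\phi(z)\,\frac{dz}z,\qquad
 \phi(z)=-z^{\sigma+2}y_i'(z)
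 =\bigl(T^{-1}PM+O(z)\bigr)z^{\sigma+1-M}c_{\infty i}.
\]
For $g=u$ or $g=\phi$, put $\hat g(s)=\int_0^{t_i}g(x)x^{s-1}dx$. For
$\Re s\gg0$, Fubini's theorem gives
\begin{equation}\label{mellin}
 \hat u(s)=m(s)\,\hat\phi(s),\qquad m(s)=\int_0^1R(r)\,r^{s-1}dr .
\end{equation}
The series of $R$ converges uniformly on $[0,1]$, since $\Re\sigma>0$. Also
$\int_0^1(1-r)^lr^{s-1}dr=l!/(s\,(s+1)_l)$. So for $\Re s>0$,
\[
 m(s)=\frac1s\,{}_2F_1(-\rho_1,-\rho_2;s+1;1)
 =\frac{\Gamma(s)\Gamma(s+1+\sigma)}{\Gamma(s+1+\rho_1)\Gamma(s+1+\rho_2)} .
\]
Here we used Gauss's formula
${}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$, valid
for $\Re(c-a-b)>0$ \cite[Theorem 2.2.2]{AAR}.

A term $x^{-\beta}$ in the expansion of $g$ at $0$ contributes
$t_i^{s-\beta}/(s-\beta)$ to $\hat g$. After subtracting finitely many terms,
$g$ is bounded. Thus $\hat g$ continues meromorphically to $\Re s>0$, and its
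residue at $\beta$ is the coefficient of $x^{-\beta}$ in $g$.

Take residues in \eqref{mellin} at $\beta=\mu-\sigma-1$. By (H) and
\eqref{range}, only the leading terms belonging to $\mu$ contribute. Let $\Pi$
be the coordinate projection onto the $\mu$-eigenspace of $M$. Using \eqref{u},
we get
\[
 \beta^{-1}\,T^{-1}P\,\Pi C=m(\beta)\,\mu\,T^{-1}P\,\Pi c_{\infty i}.
\]
Therefore
\[
 \Pi C=\mu\beta\,m(\beta)\,\Pi c_{\infty i}
 =\frac{\Gamma(\mu+1)\Gamma(\mu-\sigma)}{\Gamma(\mu-\rho_1)\Gamma(\mu-\rho_2)}
 \,\Pi c_{\infty i},
\]
which is (D) in $S_i$. On the other side of the segment $(0,t_i)$, the argument
of $x-t_i$ is smaller by $2\pi$. So $U_i$ is multiplied by
$e^{-2\pi\ii\Lambda_i}$, while $U_0$ is unchanged. This gives (D) in $S_{i-1}$.
\end{proof}

\section{The reducible cases: proof of (E)}

We return to arbitrary admissible parameters. Since (H) allows $\rho_j$ to be
an eigenvalue of $M$, formulas (A)--(D) already hold for the full system
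\eqref{ext} in that case. It remains to restrict them.

Let $h\in Z$. Row $n+h$ of \eqref{ext} reads $xv_h'=(\sigma-M_{hh})v_h$. So in
every solution, $v_h$ is a constant multiple of $x^{\sigma-M_{hh}}$, and
$\sigma-M_{hh}\in\{\rho_1,\rho_2\}$. In a column of $U_i$ this forces $v_h=0$,
as $\lambda\notin\Z$. In a column of $U_0$ or $U_{\infty,j}$, the leading
exponent cannot differ from $\sigma-M_{hh}$ by a nonzero integer, so $v_h$
reduces to its leading term. In column $l$ we therefore have
\[
 v_h=\delta_{hl}\,x^{\sigma-M_{hh}}\quad\text{for }U_0,\qquad
 v_h=\delta_{hl}\,(\rho_j-M_{hh})\,x^{\rho_j}\quad\text{for }U_{\infty,j}.
\]
Thus the remaining columns are exactly those with $v_h=0$ for all $h\in Z$, and
they solve the reduced system.

For each $h\in Z$, exactly one column of $(U_{\infty,1},U_{\infty,2})$ has
$v_h\neq0$. Comparing the components $v_h$ in (A) or (B) shows that this column
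has coefficient zero in the expansion of any remaining column. In (D), the
discarded columns of $U_0$ have coefficient zero because $1/\Gamma(0)=0$.
Formula (C) contains no discarded column. Deleting the rows $n+h$, $h\in Z$,
now gives (E). \qed

\end{document}
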